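\documentclass[10pt]{amsart}

\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
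\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fpgl}{\mathfrak{pgl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\aff}{\mathsf{aff}}
\newcommand{\git}{/\!\!/}
\newcommand{\dR}{\mathbf{R}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\rk}{\operatorname{rk}}

\title{Symmetric GIT quotients and families of symplectic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cao, Okounkov, Zhou and Zhou showed that a symmetric quiver variety is a flat family of symplectic singularities, with affine general fiber and a simultaneous symplectic resolution. We ask whether this holds for every free GIT quotient of a self-dual representation of a reductive group. We prove that it does when the group has connected center, and for all other groups as long as the representation contains no bifundamental of two symplectic factors with odd multiplicity. The family then persists, with symplectic fibers, for every stability condition. The exception cannot be removed: we construct a smooth quotient of dimension $124$ that has no flat morphism to an affine variety whose fibers have symplectic singularities.
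\end{abstract}

\maketitle

\section{Introduction}

The stable envelopes of Maulik and Okounkov \cite{MO} were extended to critical loci by Cao, Okounkov, Zhou and Zhou \cite{COZZ1}. Their theory applies to \textit{symmetric GIT quotients}
$$X=R\git_\theta G.$$
Here $R$ is a self-dual representation of a complex reductive group $G$ with Lie algebra $\fg$, and throughout this paper $G$ is required to act freely on the semistable locus (Definition \ref{def sym}).

For symmetric quiver varieties, the same authors proved a structure theorem \cite[Thm.~1.1]{COZZ}. Such a variety is flat over an affine space, the fibers have symplectic singularities and are resolved simultaneously after a finite base change, the general fiber is affine, and the affinization is small. This result underlies their computation of quantum multiplication by divisors \cite{COZZ2}. Its proof replaces the loops of the quiver by legs of type $A$ and then appeals to the theory of Nakajima varieties, so it is tied to quivers.

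It is natural to ask whether the theorem holds for all symmetric GIT quotients. We show that the answer is no, and that a single type of summand of $R$ is responsible.

Call an irreducible summand of $R$ \textit{exotic} if it is orthogonal, has odd multiplicity, and is neither trivial nor isomorphic to a simple ideal of $\fg$. Consider the following condition, in which $\fsp_2=\fsl_2$ is allowed.
\begin{itemize}
\item[$(*)$] No simple ideal $\fsp_{2n}$ of $\fg$ acts nontrivially on two non-isomorphic exotic summands of $R$.
\end{itemize}

\begin{Theorem}\label{main thm}
Let $X=R\git_\theta G$ be a symmetric GIT quotient satisfying $(*)$. This condition is automatic if the center of $G$ is connected, or if $\fg$ has at most one simple ideal of the form $\fsp_{2n}$.
\begin{enumerate}
\item There is a reductive Lie algebra $\fl\supseteq\fg$, with dual Cartan subalgebra $\cH$ and Weyl group $\Gamma$, and a commutative square
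\begin{equation}\label{square}
\xymatrix{
\widetilde{X} \ar[r]^{\widetilde{\tau}} \ar[d]_{\pi_X} & \cH \ar[d]^{p}\\
X \ar[r]^-{\tau} & \cH/\Gamma
}
\end{equation}
with the following properties.
\begin{itemize}
\item $\pi_X$ is projective and generically finite.
\item $\widetilde\tau$ is smooth, and its fibers are connected symplectic varieties.
\item $\tau$ is flat and surjective onto the affine space $\cH/\Gamma$. Its fibers are irreducible and normal, with symplectic singularities, and $\widetilde\tau^{-1}(h)\to\tau^{-1}(p(h))$ is a symplectic resolution for every $h\in\cH$.
\item If $G$ is a product of general linear groups, then $\Gamma$ is a product of symmetric groups.
\end{itemize}
\item Over the complement $\cH^\circ$ of a finite $\Gamma$-invariant set of hyperplanes, the square is Cartesian and $\tau$ is smooth and affine.
\item The affinization of $X$ is $Y=R\git G$, and $X\to Y$ is projective and birational. The diagonal is the only irreducible component of $X\times_YX$ of dimension at least $\dim X$.
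\item For every character $\theta'$ of $G$, generic or not, $\tau$ induces a flat morphism $R\git_{\theta'}G\to\cH/\Gamma$. Its fibers are irreducible and normal, and have projective symplectic resolutions. In particular this holds for $Y$.
\end{enumerate}
\end{Theorem}

For quivers, parts (1)--(3) are \cite[Thm.~1.1]{COZZ}, where the fibers of $\widetilde\tau$ are also identified with Nakajima varieties. In general these fibers are Hamiltonian reductions of the product of a symplectic vector space and a twisted cotangent bundle of the flag variety of $\fl$. The idea of pulling back the Grothendieck--Springer resolution along a moment map is taken from \cite{COZZ}. Part (3) does not need $(*)$, and the estimate behind it is known \cite{MR}, \cite[\S 7.2]{BDIKP}; we include its short proof. If $R$ is symplectic, $\tau$ is the invariant moment map, whose fibers were studied by Knop \cite{Kn} and Losev \cite{Los}.

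The definitions are given in \S\ref{sec def}, and Theorem \ref{main thm} is proved in \S\ref{sec proof}. The main difficulty is that an orthogonal summand of $R$ has no evident Poisson structure. We show that freeness of the action leaves very few possibilities for such a summand.

\begin{Theorem}(Theorem \ref{thm class})
Let $R\git_\theta G$ be any symmetric GIT quotient. An irreducible orthogonal summand of $R$ is trivial, or a simple ideal of $\fg$, or the isotropy representation of one of the symmetric pairs
$$(\fso_{N+1},\fso_N),\qquad(\fsl_{2n},\fsp_{2n}),\qquad(\fsp_{2a+2b},\fsp_{2a}\oplus\fsp_{2b}).$$
\end{Theorem}

Thus an exotic summand, together with the ideals of $\fg$ that act on it, forms a Lie algebra. Condition $(*)$ says that no ideal is needed twice. It can fail only if $R$ contains a bifundamental $\bC^{2a}\otimes\bC^{2b}$ with odd multiplicity. In \S\ref{sec counter} we show that these summands can obstruct every fibration of the required kind, and not only our construction.

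\begin{Theorem}(Theorem \ref{thm counter})
There is a symmetric GIT quotient of dimension $124$, with gauge group $(\SL_2\times\bC^*)^5/\{\pm1\}$, that admits no flat morphism to an affine variety all of whose nonempty fibers have symplectic singularities.
\end{Theorem}

We do not claim that every quotient violating $(*)$ is a counterexample; see Remark \ref{rmk range}.

\section{Definitions of symmetric GIT quotients}\label{sec def}

We work over $\bC$, and fibers are scheme-theoretic. A normal variety has \textit{symplectic singularities} if its smooth locus carries a symplectic form that extends to a regular two-form on a resolution \cite{Bea}. A representation is \textit{orthogonal} (resp.\ \textit{symplectic}) if it has an invariant nondegenerate symmetric (resp.\ skew) form.

Let $G$ be a reductive group, $R$ a representation and $\theta$ a character. A point $x\in R$ is \textit{semistable} if $f(x)\neq0$ for some polynomial $f$ satisfying $f(gy)=\theta(g)^jf(y)$ with $j>0$. If $x$ is semistable and $\lim_{t\to0}\sigma(t)x$ exists for a cocharacter $\sigma$, then $\langle\theta,\sigma\rangle\geqslant0$.

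\begin{Definition}\label{def sym}
The character $\theta$ is \textit{free} if the semistable locus $R^{ss}$ is nonempty and all of its points have trivial stabilizer. If $R\cong R^*$ and $\theta$ is free, we call $X=R\git_\theta G=R^{ss}/G$ a \textit{symmetric GIT quotient}.
\end{Definition}

In this case $R^{ss}\to X$ is a principal $G$-bundle and $X$ is smooth. The natural morphism
$$\aff\colon X\to Y:=R\git G$$
is projective and dominant, hence surjective. Symmetric quiver varieties are examples. Here is one with a different gauge group; more are given in \S\ref{sec construction}.

\begin{Example}\label{ex gsp}
Let $G=\mathrm{GSp}_4$ act on $R=\bC^4\oplus(\bC^4)^*\oplus(\bC^5)^{\oplus m}$, where $m\geqslant2$ and the action on $\bC^5$ is through $\mathrm{SO}_5$. Let $\theta$ be the similitude character, and write points as $(v,w,u_1,\dots,u_m)$. The pairing of $v^2\in S^2\bC^4\cong\Lambda^2\bC^5\otimes\theta$ with $u_1\wedge u_2$ is a semi-invariant, so $R^{ss}\neq\emptyset$.

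At a semistable point $v\neq0$, and $v$ determines an isotropic plane $\Pi\subset\bC^5$. The $u_j$ span $\bC^5/\Pi^\perp$, since otherwise a cocharacter with weights $(0,0,-1,-1)$ on $\bC^4$ destabilizes the point. A semisimple element of the stabilizer is therefore trivial in $\mathrm{SO}_5$, and it is trivial in $G$ because it fixes $v$. So $\theta$ is free. The summand $\bC^5$ is exotic when $m$ is odd.
\end{Example}

We use two standard theorems.

\smallskip
\noindent\textit{The slice theorem} \cite{Lun}. Let $v\in R$ have a closed orbit and stabilizer $H$, and put $N=R/\fg v=N^H\oplus N'$. Then $H$ is reductive, and there is a saturated affine neighborhood $N_0$ of $0\in N$ with an \'etale map $N_0\git H\to Y$ such that
$$G\times^HN_0\cong R\times_Y(N_0\git H).$$
The fiber of $R\to Y$ through $v$ is $G\times^H\mathrm{Null}(N')$, where $\mathrm{Null}$ denotes the null cone. Only finitely many conjugacy classes of $H$ occur. They stratify $Y$, and the stratum $Y_H$ has dimension $\dim N^H$.

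\smallskip
\noindent\textit{The Kempf--Ness theorem} \cite{KN}, \cite[\S 6]{King}. Fix a maximal compact subgroup $K\subset G$ and an invariant Hermitian form on $R$, with suitably normalized moment map $\mu_\bR\colon R\to(\Lie K)^*$. For a character $\kappa$, an orbit is a closed subset of the $\kappa$-semistable locus if and only if it meets $\mu_\bR^{-1}(\kappa)$. The intersection is then one $K$-orbit, and at its points the stabilizer in $G$ is the complexification of the stabilizer in $K$.

\begin{Lemma}\label{lem connected}
Let $R\git_\theta G$ be a symmetric GIT quotient. If $v\in R$ has a closed orbit, then its stabilizer $H$ is connected. In particular $G$ is connected.
\end{Lemma}

\begin{proof}
Semi-invariants commute with flat base change. So the preimage of $R^{ss}$ in $G\times^HN_0$ is $G\times^H(N_0\cap N^{ss})$, where $N^{ss}$ is defined by $\theta|_H$. This set is nonempty because $\aff$ is surjective, and its points have trivial stabilizers. By rescaling, $H$ acts freely on $N^{ss}$.

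Hence $H/H^0$ acts freely on the smooth irreducible variety $N^{ss}/H^0$, which is projective over the cone $N\git H^0$. Every point has a limit under the scaling action. By \cite{BB}, exactly one fixed component has a dense attracting set. This component is smooth, projective and unirational, so its structure sheaf has Euler characteristic $1$. The group $H/H^0$ preserves it and acts freely on it, so $|H/H^0|$ divides $1$. For the last assertion take $v=0$.
\end{proof}

\section{Proof of Theorem \ref{main thm}}\label{sec proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
Proposition \ref{prop presentation} gives the sufficient conditions for $(*)$, the Lie algebra $\fl$, and the assertion about general linear groups. The rest of the proof is divided as follows.

(1) is obtained from Propositions \ref{prop local} and \ref{prop irreducible}.

(2) is Proposition \ref{prop generic}.

(3) is Proposition \ref{prop small}.

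(4) is Proposition \ref{prop other}.
\end{proof}

In this section $X=R\git_\theta G$ is a symmetric GIT quotient, and $T\subset G$ is the complexification of a maximal torus of $K$.

\subsection{The affinization morphism}

\begin{Proposition}\label{prop small}
The part of $X\times_YX$ over the stratum $Y_H$ has dimension at most $\dim X-\rk H$. The open stratum has $H=1$, and $\aff$ is an isomorphism over it. All components of $X\times_YX$ other than the diagonal have dimension less than $\dim X$. The canonical bundle of $X$ is trivial, and $\dR\aff_*\cO_X=\cO_Y$.
\end{Proposition}

\begin{proof}
The $H$-modules $R$, $\fg$ and $\Lie H$ are self-dual, hence so is $N'$. By the Hilbert--Mumford criterion, $\mathrm{Null}(N')$ is a finite union of sets $H\cdot N'_{\sigma>0}$, where $N'_{\sigma>0}$ is the sum of the positive weight spaces of a cocharacter. This subspace is stable under a Borel subgroup and has dimension at most $\frac12\dim N'$. So the fibers of $\aff$ over $Y_H$ have dimension at most
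$$\tfrac12\dim N'+\tfrac12(\dim H-\rk H)-\dim H.$$
Since $\dim X=\dim Y_H+\dim N'-\dim H$, the first assertion follows.

The diagonal meets the part over the open stratum. So $\rk H=0$ there, and $H=1$ by Lemma \ref{lem connected}. Over this stratum every fiber of $R\to Y$ is a single orbit, which is semistable because $\aff$ is surjective. Thus $\aff$ is an isomorphism there. All other strata have $\rk H\geqslant1$, which proves the assertion about components.

The character $\det R$ of the connected group $G$ has trivial square, so it is trivial, and so is the canonical bundle of $X$. As $Y$ is normal, the Grauert--Riemenschneider theorem gives $\dR\aff_*\cO_X=\cO_Y$.
\end{proof}

\begin{Lemma}\label{lem base change}
Let $f\colon Z\to Z'$ be a proper morphism of varieties over a variety $B$, with $\dR f_*\cO_Z=\cO_{Z'}$. If $Z$ is flat over $B$, then so is $Z'$, and $\dR f_{b*}\cO_{Z_b}=\cO_{Z'_b}$ for all $b\in B$.
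\end{Lemma}

\begin{proof}
We may assume that $Z'$ and $B$ are affine. A \v Cech complex of $\cO_Z$ is a finite right resolution of $\bC[Z']$ by flat $\bC[B]$-modules. Hence $\bC[Z']$ is flat, and the resolution stays exact after any base change.
\end{proof}

\subsection{Orthogonal summands}

We first exclude five simple Lie algebras, using the non-toral subgroup $(\bZ/2)^3\subset G_2$ of Borel and Serre \cite{BS}.

\begin{Lemma}\label{lem exclude}
The Lie algebra $\fg$ has no simple ideal of type $G_2$, $B_3$, $D_4$, $B_4$ or $F_4$.
\end{Lemma}

\begin{proof}
We claim that each of the simply connected groups
$$G_2\subset\Spin_7\subset\Spin_8\subset\Spin_9\subset F_4$$
contains a finite abelian subgroup $D$ with no nonzero invariants in the Lie algebra. The group $(\bZ/2)^3\subset G_2$ given by the standard grading of the octonions acts on $\bC^8$ by eight distinct characters of order at most two. So it has no invariants in $\fso_8=\Lambda^2\bC^8$, which settles the first three cases. For $\Spin_9$, add a central element of $\Spin_8$ lifting $-1\in\mathrm{SO}_8$; the nine characters on $\bC^9$ are then distinct. For $F_4$, add also the center of $\Spin_9$, which acts by $-1$ on the second summand of $\mathfrak f_4=\fso_9\oplus\bC^{16}$.

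Suppose $\fg=\fg_1\oplus\fg'$ with $\fg_1$ of one of these types, and let $G'\subset G$ be the connected subgroup with Lie algebra $\fg'$. Replacing $D$ by a conjugate of its image, we may assume that $D\subset K$, that $D$ commutes with $G'$, and that $\fg_1^D=0$. The group $\operatorname{Aut}_{G'}(R)$ is a product of general linear groups, so the image of $D$ in it lies in a torus. This torus has a fixed point in the fiber of $R\git_\theta G'\to R\git G'$ over the vertex, since that fiber is projective and nonempty.

Write $\mu_\bR=(\mu_1,\mu')$, and represent the fixed point by $v$ with $\mu'(v)=\theta$. For $d\in D$ we have $dv=k_dv$ with $k_d\in K\cap G'$, and hence
$$d\cdot\mu_1(v)=\mu_1(k_dv)=\mu_1(v).$$
So $\mu_1(v)=0$. As $\theta$ vanishes on $\fg_1$, the point $v$ is semistable for $G$. Freeness gives $d=k_d\in G'$ for all $d$. Then $D$ acts trivially on $\fg_1$, a contradiction.
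\end{proof}

The next proof tests a representation on the sum of a highest and a lowest weight vector, in the spirit of Dadok's work on polar representations \cite{Dad}.

\begin{Theorem}\label{thm class}
Let $U$ be an irreducible orthogonal summand of $R$, and let $\fg_U$ be the sum of the simple ideals of $\fg$ that act nontrivially on it. Then one of the following holds.
\begin{enumerate}
\item[(a)] $U$ is trivial, or isomorphic to a simple ideal of $\fg$.
\item[(b)] $\fg_U=\fso_N$ and $U=\bC^N$, with $N=6$ or $N\geqslant10$.
\item[(c)] $\fg_U=\fsp_{2n}$ and $U=\Lambda^2\bC^{2n}/\bC$, with $n\geqslant2$.
\item[(d)] $\fg_U=\fsp_{2a}\oplus\fsp_{2b}$ and $U=\bC^{2a}\otimes\bC^{2b}$, with $a,b\geqslant1$.
\end{enumerate}
In cases (b), (c), (d), the $\fg_U$-module $\fg_U\oplus U$ is the Lie algebra $\fso_{N+1}$, $\fsl_{2n}$, $\fsp_{2a+2b}$ respectively.
\end{Theorem}

\begin{proof}
Suppose $U$ is nontrivial, with highest weight $\lambda\neq0$ and highest weight vector $u$. Since $U$ is orthogonal, it has a $K$-invariant complex conjugation. The vector $\bar u$ has the lowest weight $-\lambda$. A representative in $K$ of the longest element of the Weyl group, corrected by an element of $K\cap T$, gives $n\in K$ with $nu=\bar u$. Conjugating, we get $n\bar u=u$.

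The moment map $\mu_\bR$ of $U$ vanishes on real vectors, so $u+\bar u$ has a closed orbit. Its stabilizer contains $n$, and it is connected by Lemma \ref{lem connected}. Since $n$ moves $u$, there is $\xi\in\fg$ with $\xi u=-\xi\bar u\neq0$. Thus the $T$-modules $\fg u$ and $\fg\bar u$ have a common weight, that is,
$$2\lambda=\alpha+\beta,$$
where each of $\alpha,\beta$ is a positive root or zero.

If $\alpha=\beta$, then $\lambda$ is the highest root or the highest short root of a simple ideal. By Lemma \ref{lem exclude} we are in case (a), (b) or (c).

Suppose $\alpha\neq\beta$. If both are roots, then $\langle\alpha,\beta^\vee\rangle$ and $\langle\beta,\alpha^\vee\rangle$ are even and have product at most $3$, so they vanish. Normalize the long roots of each simple ideal to have square length $2$. In all cases we obtain $|\lambda|^2\leqslant1$. The fundamental weights have the following square lengths.
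$$
\begin{array}{c|c|c|c}
A_{n-1}&B_n\ (n\geqslant3),\quad D_n\ (n\geqslant4)&C_n&E_6,E_7,E_8\\ \hline
j(n-j)/n& j\ \text{ for }\Lambda^j,\quad n/4\ \text{ for spinors}& j/2&>1
\end{array}
$$
All of them are at least $\frac12$, with equality only for the standard representation of $\fsp_{2n}$, $n\geqslant1$. Fundamental weights of the same simple ideal have positive inner product. So either we are in case (d), or $\lambda$ is fundamental. By Lemma \ref{lem exclude}, a self-dual fundamental representation with $|\lambda|^2\leqslant1$ is as in (b) or (c), or is the standard representation of $\fsp_{2n}$. The last one is not orthogonal.

The final assertion is the usual decomposition of the three symmetric pairs.
\end{proof}

\begin{Definition}\label{def presentation}
A \textit{Lie presentation} of $R$ consists of an embedding of $\fg$ in a reductive Lie algebra $\fl$, such that the adjoint action of $\fg$ on $\fl$ integrates to an algebraic action of $G$, a symplectic representation $S$ of $G$, and an isomorphism $R\cong S\oplus(\fl/\fg)^*$.
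\end{Definition}

\begin{Proposition}\label{prop presentation}
If $(*)$ holds, then $R$ has a Lie presentation. Condition $(*)$ holds if $R$ has no exotic summand of type (d). This is the case if the center of $G$ is connected, or if $\fg$ has at most one simple ideal $\fsp_{2n}$. If $G$ is a product of general linear groups, all simple ideals of $\fl$ can be taken of type $A$.
\end{Proposition}

\begin{proof}
Let $U_1,\dots,U_s$ be the distinct irreducible orthogonal representations of odd multiplicity in $R$. By self-duality, $R=S\oplus\bigoplus_jU_j$ with $S$ symplectic. If $U_j$ is of type (a), it is itself a reductive Lie algebra $\fl_j$. Otherwise put $\fl_j=\fg_{U_j}\oplus U_j$, with the Lie algebra structure of Theorem \ref{thm class}. In both cases there is a homomorphism $\fg\to\fl_j$ inducing the given module structure; it is zero if $U_j$ is trivial.

Let $\fg_0$ be the sum of the center of $\fg$ and the simple ideals that act trivially on all exotic summands, and put $\fl=\fg_0\oplus\bigoplus_j\fl_j$. The diagonal homomorphism $\fg\to\fl$ is injective. By $(*)$ and Theorem \ref{thm class}, each simple ideal of $\fg$ acts on at most one exotic $U_j$. Hence $\fl\cong\fg\oplus\bigoplus_jU_j$ as a $\fg$-module, and we have a Lie presentation.

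Each $\fsp_{2n}$ has at most one representation of type (b) or (c), so $(*)$ holds in the absence of exotic summands of type (d). A connected center acts trivially on every self-dual irreducible representation. This rules out (d), and also (b) with $N=6$, since in these cases a central element of $G$ acts by $-1$. In particular, a product of general linear groups has no exotic summands. The remaining assertions follow.
\end{proof}

In Example \ref{ex gsp} with $m$ odd, this gives $\fl=\fgl_4$. For a quiver, the construction of \cite{COZZ} corresponds to a presentation in which $\fl$ is $\fg$ plus one $\fgl_n$ for each unpaired loop.

\subsection{The family attached to a Lie presentation}

For the rest of this section we fix any Lie presentation of $R$. Choose a Cartan subalgebra $\fh\subset\fl$ containing $\Lie T$, let $\Gamma$ be the Weyl group of $\fl$, and put
$$\cH=\fh^*,\qquad B=\cH/\Gamma,\qquad r=\dim\cH.$$
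Let $\chi\colon\fl^*\to B$ be the coadjoint quotient. Let $\widetilde\fl$ be the variety of pairs $(\xi,\fb)$, where $\fb\subset\fl$ is a Borel subalgebra and $\xi\in\fl^*$ vanishes on $[\fb,\fb]$. It has two projections
$$\pi\colon\widetilde\fl\to\fl^*,\qquad\nu\colon\widetilde\fl\to\cH,\quad\nu(\xi,\fb)=\xi|_\fb\in(\fb/[\fb,\fb])^*=\cH.$$
We recall the following facts \cite{Kos,Slo,CG}. The morphism $\pi$ is projective and $\nu$ is smooth. Each $\nu^{-1}(h)$ is an irreducible symplectic variety with moment map $\pi$. The fiber $\chi^{-1}(p(h))$ is a normal variety consisting of finitely many coadjoint orbits. The map $\nu^{-1}(h)\to\chi^{-1}(p(h))$ is surjective, and it is an isomorphism over the open orbit. Away from the reflection hyperplanes, $\widetilde\fl=\fl^*\times_B\cH$.

Let $\mu_S\colon S\to\fg^*$ be the quadratic moment map, and choose an equivariant section $\iota\colon\fg^*\to\fl^*$ of the restriction map. Define
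$$\Phi\colon R=S\oplus(\fl/\fg)^*\to\fl^*,\qquad\Phi(s,u)=u-\iota\mu_S(s).$$
Then $(s,u)\mapsto(s,\Phi(s,u))$ identifies $R$ with the zero scheme of the moment map
\begin{equation}\label{moment}
S\times\fl^*\to\fg^*,\qquad(s,\xi)\mapsto\mu_S(s)+\xi|_\fg.
\end{equation}
The invariant map $\chi\circ\Phi$ descends to $Y$, and so defines $\tau\colon X\to B$. Put
$$\widetilde X=(R^{ss}\times_{\fl^*}\widetilde\fl)/G.$$
This is a closed subscheme of a bundle of flag varieties over $X$. Its projection $\pi_X$ and the map $\widetilde\tau$ induced by $\nu$ form the square \eqref{square}. We write $\widetilde X_h$ and $X_b$ for the fibers of $\widetilde\tau$ and $\tau$.

\begin{Proposition}\label{prop local}
The morphism $\widetilde\tau$ is smooth with symplectic fibers, and $\tau$ is flat with normal fibers. For $b=p(h)$, the map $\widetilde X_h\to X_b$ is projective, and it is an isomorphism between dense open subsets. In particular $\pi_X$ is generically finite.
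\end{Proposition}

\begin{proof}
By \eqref{moment}, the scheme $R^{ss}\times_{\fl^*}\nu^{-1}(h)$ is open in the zero fiber of the moment map of $S\times\nu^{-1}(h)$. The action of $G$ is free there, so the moment map is a submersion there. Hence $\widetilde\tau$ is smooth, and $\widetilde X_h$ is a Hamiltonian reduction. It is symplectic, of pure dimension
$$d=\dim S+\dim\fl-r-2\dim G=\dim X-r.$$
Since $\widetilde X_h\to X_b$ is surjective, $\dim X_b\leqslant d$. As $X$ and $B$ are smooth, $\tau$ is flat and $X_b$ is a local complete intersection of pure dimension $d$.

For a coadjoint orbit $O\subset\chi^{-1}(b)$, let $X_O\subset X_b$ be the locus where $\Phi$ takes values in $O$. It is a free Hamiltonian reduction of an open subset of $S\times O$. So it is empty or has dimension $d-\operatorname{codim}O$. Likewise its preimage in $\widetilde X_h$ has dimension at most $d-\operatorname{codim}\pi^{-1}(O)$, the codimension being taken in $\nu^{-1}(h)$.

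If $O$ is the open orbit, then $\widetilde X_h\to X_b$ is an isomorphism over the open subscheme $X_O$. For every other orbit, $X_O$ has codimension at least two, because coadjoint orbits have even dimension, and its preimage is nowhere dense. So $X_b$ is normal by Serre's criterion, and the remaining assertions follow.
\end{proof}

\begin{Proposition}\label{prop irreducible}
All fibers $X_b$ and $\widetilde X_h$ are nonempty and irreducible.
\end{Proposition}

\begin{proof}
Give $S$ weight $1$ and $(\fl/\fg)^*$ weight $2$. Then $A=\bC[Y]$ is nonnegatively graded with $A_0=\bC$, and the homogeneous generators of $\bC[B]$ map to homogeneous elements of positive degree. By Proposition \ref{prop small} and Lemma \ref{lem base change}, $A$ is flat over $\bC[B]$ and
$$H^0(X_b,\cO)=A/\fm_bA,$$
where $\fm_b$ is the ideal of $b$. The graded ring $A/\fm_0A$ is $\bC$ in degree zero, so $X_0$ is nonempty and connected. Being normal, $X_0$ is integral, and so $A/\fm_0A$ is a domain.

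The graded flat $\bC[B]$-module $A$ has a homogeneous basis. Thus $A/\fm_0A$ is the associated graded ring of $A/\fm_bA$ for the degree filtration. It follows that $A/\fm_bA$ is a nonzero domain. So the normal scheme $X_b$ is nonempty and connected, hence irreducible. The same holds for $\widetilde X_h$ by Proposition \ref{prop local}.
\end{proof}

For each conjugacy class of nontrivial stabilizers of closed orbits in $R$, choose a nontrivial cocharacter $\sigma$ of $T$ with image in a member of the class. This is possible by Lemma \ref{lem connected}. We regard $\sigma$ as a nonzero element of $\fh$. Let $\cH^\circ$ be the complement of the reflection hyperplanes and of the finitely many hyperplanes $(\gamma\sigma)^\perp$, $\gamma\in\Gamma$.

\begin{Proposition}\label{prop generic}
Over $\cH^\circ/\Gamma$, the square \eqref{square} is Cartesian, and $\tau$ is smooth and affine.
\end{Proposition}

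\begin{proof}
The square is Cartesian because this holds for $\widetilde\fl$. As $p$ is \'etale on $\cH^\circ$, the morphism $\tau$ is smooth there.

Suppose $v=(s,u)\in R$ is fixed by one of the chosen cocharacters $\sigma$. Then $\langle\mu_S(s),\sigma\rangle=0$, so $\xi=\Phi(v)$ vanishes on $\sigma$. The cocharacter fixes some point $(\xi,\fb)$ of the projective variety $\pi^{-1}(\xi)$. Hence $\sigma\in\fb$, and its image in $\fb/[\fb,\fb]=\fh$ is $\gamma\sigma$ for some $\gamma\in\Gamma$. Therefore $\nu(\xi,\fb)\in(\gamma\sigma)^\perp$, and $v$ does not lie over $\cH^\circ/\Gamma$.

Thus all closed orbits over $\cH^\circ/\Gamma$ have trivial stabilizer. By Proposition \ref{prop small}, $X$ and $Y$ agree over this set, so $\tau$ is affine there.
\end{proof}

\subsection{Other stability conditions}

\begin{Lemma}\label{lem free characters}
Let $\theta'$ be any character. For $j\gg0$ the character $\theta_j=\theta\cdot(\theta')^j$ is free, and every $\theta_j$-semistable point is $\theta'$-semistable.
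\end{Lemma}

\begin{proof}
The second assertion follows from the Hilbert--Mumford criterion, in which finitely many cocharacters suffice up to conjugacy. By Proposition \ref{prop small} there are closed orbits with trivial stabilizer, and these are semistable for every character.

For $1\neq g\in K\cap T$, let $C_g$ be the identity component of the centralizer of $g$. Let $\Lambda_g$ be the set of characters $\kappa$ of $G$ for which the $C_g$-module $R^g$ has a $\kappa$-semistable point. This set is closed under products and roots. It is also closed under inverses, because $R^g$, and hence each graded piece of $\bC[R^g]$, is a self-dual $C_g$-module. So $\Lambda_g$ is a saturated subgroup. Only finitely many pairs $(C_g,R^g)$ occur.

On $R^g$ the moment maps for $G$ and $C_g$ agree. So $\kappa\in\Lambda_g$ if and only if $R^g$ meets $\mu_\bR^{-1}(\kappa)$. By the Kempf--Ness theorem, $\kappa$ is free if and only if it lies in no $\Lambda_g$. If some $\Lambda_g$ contained $\theta_j$ for two values of $j$, it would contain $\theta$, which is free. Hence $\theta_j$ is free for all but finitely many $j$.
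\end{proof}

\begin{Proposition}\label{prop other}
For every character $\theta'$, the variety $X'=R\git_{\theta'}G$ is flat over $B$. Its fibers are irreducible and normal, and have projective symplectic resolutions.
\end{Proposition}

\begin{proof}
By Lemma \ref{lem free characters}, after changing the free character $\theta$ we have a projective birational morphism $f\colon X\to X'$ over $Y$. Since $X'$ is normal and $X$ has trivial canonical bundle, $\dR f_*\cO_X=\cO_{X'}$. By Lemma \ref{lem base change}, $X'$ is flat over $B$, and the same equality holds for $X_b\to X'_b$. It also holds for the symplectic resolution $\widetilde X_h\to X_b$, by the Grauert--Riemenschneider theorem.

So the composition $g\colon\widetilde X_h\to X'_b$ satisfies $\dR g_*\cO=\cO$, and $X'_b$ is integral and normal. A general fiber of $g$ is smooth, connected and projective. Its canonical bundle is trivial, and its structure sheaf has no higher cohomology. By Serre duality it is a point. Thus $g$ is a symplectic resolution.
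\end{proof}

\begin{Remark}
Suppose a torus $\mathsf A$ acts on $R$, commuting with $G$, so that $R$ is a self-dual $(G\times\mathsf A)$-module. In Proposition \ref{prop presentation} we can choose the $U_j$ inside $R^{\mathsf A}$, and $S$ with an $\mathsf A$-invariant symplectic form. Then \eqref{square} is $\mathsf A$-equivariant, with trivial action on $\cH$.
\end{Remark}

\begin{Remark}
Without $(*)$, let $\mathfrak e$ be the direct sum of the $\fg_U$ over the distinct exotic summands $U$. Then $R\oplus\mathfrak e$ has a Lie presentation, with $\fl=\fg\oplus\bigoplus_j\fl_j$. The proof of Proposition \ref{prop local} applies to the open subset $R^{ss}\times\mathfrak e$. So every symmetric GIT quotient carries a vector bundle whose total space is flat over an affine space, with fibers that have symplectic singularities.
\end{Remark}

\section{A symmetric GIT quotient with no symplectic fibration}\label{sec counter}

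We construct a quotient $X$ containing a rational projective variety $P$. If $P$ lay in a symplectic fiber, Hamiltonian vector fields would span its tangent space at a general point. We show that all of them preserve a cross-ratio on $P$.

\subsection{Construction}\label{sec construction}

Fix $k\geqslant1$ and a vector space $W$ of dimension $m\geqslant2$. Let $E_0,\dots,E_k$ be two-dimensional vector spaces with symplectic forms, all denoted by $\epsilon$. Put
$$F=E_0\otimes W,\qquad\widehat G=\prod_{i=0}^k\big(\SL(E_i)\times\bC^*\big),\qquad G=\widehat G/\{\pm1\},$$
where $-1$ is embedded diagonally. Let $\chi_i$ be the coordinate on the $i$-th factor $\bC^*$. Define
\begin{equation}\label{example rep}
R=\underbrace{(E_0\chi_0)^{\oplus4}}_{q}\oplus\underbrace{(E_0\chi_0^{-1})^{\oplus4}}_{\widetilde q}\oplus\bigoplus_{i=1}^k\Big(\underbrace{E_i\chi_i}_{v_i}\oplus\underbrace{E_i\chi_i^{-1}}_{w_i}\oplus\underbrace{E_i\otimes F}_{M_i}\Big),\qquad\theta=\chi_0^{k+2}\chi_1\cdots\chi_k.
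\end{equation}
Both $R$ and $\theta$ descend to $G$, and $R$ is self-dual. We write
$$b_i=\epsilon(v_i,M_i)\in F\chi_i,\qquad s_i=\epsilon(v_i,w_i)\in\bC.$$

\begin{Lemma}\label{lem example free}
The character $\theta$ is free. A point is semistable if $q_1,\dots,q_4$ span $E_0$ and all $b_i$ are nonzero.
\end{Lemma}

\begin{proof}
At such a point some $\epsilon(q_a,q_{a'})$ is nonzero; this function has weight $\chi_0^2$. For each $i$, the pairing of some $q_a$ with some $E_0$-component of $b_i$ is nonzero; this function has weight $\chi_0\chi_i$. The product has weight $\theta$, so the point is semistable.

Let $x$ be any semistable point. Then $q\neq0$ and all $v_i\neq0$, as one sees from the factors $\bC^*$. Also $M_i\neq0$. Indeed, otherwise $x$ is destabilized by a cocharacter of $\SL(E_i)\times\bC^*$ that has $\chi_i=t^{-1}$ and fixes $v_i$.

Let $g=(g_i,t_i)_i\in\widehat G$ be semisimple and fix $x$, and let $c^{\pm1}$ be the eigenvalues of $g_0$. Since $M_i\neq0$, each $g_i$ has these eigenvalues. Since $q$ and the $v_i$ are nonzero, $t_i=c^{\pm1}$ for all $i\geqslant0$. If $c^2=1$, then $g=\pm1$. Suppose $c^2\neq1$. Then $g=\sigma(c)$ for a cocharacter $\sigma$ whose weights on all $E_i$ and $\chi_i$ are $\pm1$. Its weights on $R$ lie in $\{0,\pm2\}$, so $\sigma$ fixes $x$. This is impossible, because
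$$\langle\theta,\sigma\rangle=\pm(k+2)\pm1\pm\dots\pm1\neq0.$$
So no nontrivial semisimple element of $G$ fixes a semistable point. Closed orbits in $R^{ss}$ have reductive stabilizers, which must therefore be trivial. These orbits have maximal dimension, so all orbits in $R^{ss}$ are closed.
\end{proof}

We obtain a symmetric GIT quotient $X=X_{k,m}$ of dimension $12+4km$.

\subsection{A projective subvariety and its normal bundle}

Let $C$ be the variety of tuples $(q,b_1,\dots,b_k)$ such that $q$ spans $E_0$ and all $b_i\neq0$. Put
$$G_P=\big(\SL(E_0)\times(\bC^*)^{k+1}\big)/\{\pm1\}\cong\GL(E_0\chi_0)\times(\bC^*)^k,\qquad P=C/G_P.$$
Then $P$ is a smooth rational projective variety of dimension $4+k(2m-1)$. Forgetting the $b_i$ gives a bundle
$$\varpi\colon P\to\Gr=\Gr(2,4)$$
with fiber $\bP(F)^k$. A representation of $G_P$ defines a vector bundle on $P$, whose sections are the equivariant maps from $C$ to it. We use the bundles
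$$\cQ=E_0\chi_0,\qquad\cL_i=\chi_i^2,\qquad T_i=F\chi_i/\bC b_i.$$
Here $\cQ$ is pulled back from the tautological quotient bundle of $\Gr$. On the $i$-th factor $\bP(F)$, the bundles $\cL_i$ and $T_i$ restrict to $\cO(2)$ and to the tangent bundle $T_\bP$. We have an exact sequence
\begin{equation}\label{tangent seq}
0\to\bigoplus_iT_i\to T_P\to\varpi^*T_{\Gr}\to0.
\end{equation}
Varying $q$ while keeping the $b_i$ fixed defines a map $\delta\colon\cQ^{\oplus4}\to T_P$. It has rank at most $7$, since rescaling $q$ does not move a point of $P$.

Choose a basis $e_i,e_i'$ of $E_i$ with $\epsilon(e_i,e_i')=1$ for each $i\geqslant1$. Embed $G_P$ in $G$ by letting the $i$-th factor $\bC^*$ act also on $E_i$, with weights $-1,1$ on $e_i,e_i'$. Embed $C$ in $R^{ss}$ by
$$v_i=e_i,\qquad M_i=e_i'\otimes b_i,\qquad w_i=0,\qquad\widetilde q=0.$$
The induced map $P\to X$ is a section of the map $(q,b_1,\dots,b_k)$, which is defined on an open subset of $X$. Since $P$ is projective, it is a closed embedding.

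Every semistable orbit meets the locus where $v_i=e_i$ for all $i$, and the subgroup preserving this locus is $G_P\ltimes\mathbb G_a^k$. On this locus write
$$M_i=e_i'\otimes b_i+e_i\otimes a_i,\qquad w_i=y_ie_i+s_ie_i'.$$
The coordinates normal to $C$ are $\widetilde q$, $a_i\in F\chi_i^{-1}$, $y_i\in\chi_i^{-2}$ and $s_i$. At a point of $C$, the $i$-th factor $\mathbb G_a$ only adds multiples of $b_i$ to $a_i$. So the normal bundle of $P$ in $X$ is
\begin{equation}\label{normal bundle}
N_P=N_-\oplus\cO^{\oplus k},\qquad N_-^*=\cQ^{\oplus4}\oplus\bigoplus_{i=1}^k\big((T_i^*\otimes\cL_i)\oplus\cL_i\big).
\end{equation}
The trivial part of $N_P^*$ is spanned by the differentials of the global functions $s_i$.

Below we regard $S^2W^*$ as the space of symmetric maps $W\to W^*$.

\begin{Lemma}\label{lem sections}
The following hold on $P$.
\begin{enumerate}
\item $H^0(N_-\otimes N_P)=0$ and $\Hom(\cL_i,T_P)=0$.
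\item $H^0(T_P)=\fpgl_4\oplus\fpgl(W)^{\oplus k}$. The first summand is $\delta(H^0(\cQ^{\oplus4}))$, and the $i$-th copy of $\fpgl(W)$ acts on $b_i$.
\item Every map $\cQ^{\oplus4}\to T_P$ is the composition of a constant matrix with $\delta$.
\item $H^0(T_i^*\otimes\cL_i)=S^2W^*$. Each of these conormal sections is the differential of a global function on $X$ vanishing on $P$.
\item Every map $T_i^*\otimes\cL_i\to T_P$ has the form
$$T_i^*\otimes\cL_i\hookrightarrow F^*\chi_i\xrightarrow{\ \epsilon^{-1}\otimes\beta\ }F\chi_i\twoheadrightarrow T_i\hookrightarrow T_P$$
for a linear map $\beta\colon W^*\to W$. It sends $A\in S^2W^*$ to $\beta A$ in the $i$-th copy of $\fpgl(W)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $V$ be a representation of $\GL(E_0\chi_0)$ on which the center acts with weight $j$. The locus where $q$ does not span has codimension $3$. So the associated bundle on $\Gr$ has $H^1=0$, and its sections are the equivariant polynomial maps of degree $j$ in $q$. In particular,
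\begin{equation}\label{on Gr}
H^0(\Gr,V)=0\quad(j<0),\qquad H^0(\Gr,V)=V^{\SL(E_0)}\quad(j=0).
\end{equation}
On $\bP(F)$, which has dimension at least $3$, the Euler sequence and its tensor square give
\begin{equation}\label{on PF}
H^0(T_\bP)=\fpgl(F),\qquad H^0(T_\bP^*(2))=\Lambda^2F^*,\qquad H^0(T_\bP\otimes T_\bP(-2))=F\otimes F.
\end{equation}
They also show that $\cO(-2)$, $\cO(-4)$, $T_\bP(-2)$, $T_\bP(-4)$ and $T_\bP\otimes T_\bP(-4)$ have no sections.

(1) The summands $\cQ^*$ and $\cQ^*\otimes\cQ^*$ of $N_-\otimes N_P$ have no sections by \eqref{on Gr}. Every other summand restricts on some factor $\bP(F)$ to a sum of the five bundles just listed. The bundle $T_P\otimes\cL_i^{-1}$ restricts on the $i$-th factor to an extension of such bundles.

(2) By \eqref{on Gr} and \eqref{on PF}, $H^0(T_i)=\fpgl(F)^{\SL(E_0)}=\fpgl(W)$. The map $H^0(\cQ^{\oplus4})=\fgl_4\to H^0(T_{\Gr})=\fpgl_4$ is onto, and $\delta$ kills the scalars. Now use \eqref{tangent seq}.

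(3) The bundle $\varpi_*(\cQ^*\otimes T_i)=\cQ^*\otimes\fpgl(F)$ has no sections, so $\Hom(\cQ,T_P)$ injects into $\Hom(\cQ,T_{\Gr})$. We have $T_{\Gr}=\cQ^{\oplus4}/(\cQ^*\otimes\cQ)$. By the vanishing of $H^1$, the space $\Hom(\cQ,\cQ^{\oplus4})=\bC^4$ surjects onto $\Hom(\cQ,T_{\Gr})$.

(4) The sections are $(\Lambda^2F^*)^{\SL(E_0)}=\epsilon\otimes S^2W^*$. For $A\in S^2W^*$, the invariant function $(\epsilon\otimes\epsilon\otimes A)(M_i,M_i)$ equals $2(\epsilon\otimes A)(a_i,b_i)$ in the coordinates above. It vanishes on $P$, and its differential is the section $A$ up to a nonzero constant.

(5) Such a map lands in $T_i$, because $T_P/T_i$ is trivial on the $i$-th factor $\bP(F)$ and $T_\bP(-2)$ has no sections. By \eqref{on Gr} and \eqref{on PF}, it is given by an element of $(F\otimes F)^{\SL(E_0)}=\epsilon^{-1}\otimes W\otimes W$. The section $A$ is $b_i\mapsto(\epsilon\otimes A)b_i$, and its image is the vector field $b_i\mapsto(1\otimes\beta A)b_i$.
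\end{proof}

\subsection{Two lemmas}

\begin{Lemma}\label{lem linear}
Let $\beta\colon W^*\to W$ have image $W'$ of dimension $\rho$. Let $\fc\subset\fgl(W)$ be a Lie subalgebra containing the subspace $\fs=\beta\circ S^2W^*$.
\begin{enumerate}
\item If $\beta$ is not skew, then $\dim\fc/\fs\geqslant\rho(\rho-1)/2$.
\item If $\beta$ is skew and $\fc$ does not preserve $W'$, then $\dim\fc/\fs\geqslant\rho$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) For $x,y\in W^*$, the space $\fs$ contains $\beta x\otimes x$, $\beta y\otimes y$ and $\beta x\otimes y+\beta y\otimes x$. We compute
$$[\beta x\otimes x,\ \beta y\otimes y]\equiv\big(x(\beta y)+y(\beta x)\big)\,\beta x\otimes y\pmod{\fs}.$$
If $\beta$ is not skew, the coefficient is nonzero for general $x,y$. Hence $\fc$ contains $\Hom(W,W')$, which has dimension $m\rho$. The kernel of $S^2W^*\to\fs$ is $S^2(\ker\beta)$, so $\dim\fs=m\rho-\rho(\rho-1)/2$.

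(2) Now $\fs$ is a Lie algebra. It acts on $W'$ through the whole of $\fsp(W')$, and on $W/W'$ by zero. The natural map $\fc/\fs\to\Hom(W',W/W')$ is $\fs$-equivariant and nonzero. Its target is a sum of irreducible modules of dimension $\rho$.
\end{proof}

A variety $Z$ with symplectic singularities is a Poisson variety. We use the following results of Kaledin \cite[Thms.~2.3 and 2.5]{Kal}. There is a finite stratification of $Z$ by smooth locally closed Poisson subvarieties on which the bracket is nondegenerate. The normalization of the closure of each stratum has symplectic singularities, with the form given by this bracket.

\begin{Lemma}\label{lem isotropic}
Suppose $P\subset Z\subset X$, where $Z$ is closed and has symplectic singularities. Let $\Theta\colon T_X^*|_P\to T_X|_P$ be the map given by the Poisson bracket of $Z$. Then $T_xP\subset\Theta(N^*_{P,x})$ for general $x\in P$.
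\end{Lemma}

\begin{proof}
Let $\Sigma$ be the stratum containing the generic point of $P$, and $\omega$ its symplectic form. Then $\omega$ extends to a resolution of $\overline\Sigma$ that is an isomorphism over $\Sigma$. A resolution of the strict transform of $P$ is smooth, complete and rational, so it has no nonzero two-forms. Thus $\omega$ vanishes on $P\cap\Sigma$.

For $x\in P\cap\Sigma$, the image of $\Theta_x$ is $T_x\Sigma$. So any $\eta\in T_xP$ is $\Theta(\alpha)$ for a covector $\alpha$, and $\alpha$ restricts to $\pm\omega(\eta,\cdot)$ on $T_x\Sigma$. Therefore $\alpha$ vanishes on $T_xP$.
\end{proof}

\subsection{Nonexistence of the fibration}

\begin{Theorem}\label{thm counter}
Let $m\geqslant7$ be odd, and let $\tau\colon X_{4,m}\to B$ be a flat morphism to an affine variety. Then the fiber of $\tau$ containing $P$ does not have symplectic singularities. In particular, Theorem \ref{main thm}(1) fails for $X_{4,7}$, which has dimension $124$.
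\end{Theorem}

\begin{proof}
Since $P$ is projective and connected, it lies in one fiber $Z$. Suppose $Z$ has symplectic singularities, and let $\Theta$ be as in Lemma \ref{lem isotropic}. The morphism $\tau$ factors through $Y$. By Proposition \ref{prop small} and Lemma \ref{lem base change},
\begin{equation}\label{lifting}
H^0(X,\cO_X)\to H^0(Z,\cO_Z)\quad\text{is surjective.}
\end{equation}

\smallskip
\noindent\textit{Step 1: a rank estimate.}
By Lemma \ref{lem sections}(1), the map $N_P^*\to N_P$ induced by $\Theta$ is a constant matrix between the trivial summands. Its kernel is
$$\cK=N_-^*\oplus(J\otimes\cO),$$
where $J$ is a subspace of the span of $ds_1,\dots,ds_4$. By Lemma \ref{lem isotropic},
\begin{equation}\label{surjective}
\Theta\colon\cK\to T_P\quad\text{is generically surjective.}
\end{equation}
Lemma \ref{lem sections} describes this map on $N_-^*$. It factors through $\delta$ on $\cQ^{\oplus4}$, it vanishes on $\cL_i$, and on $T_i^*\otimes\cL_i$ it is given by some $\beta_i\colon W^*\to W$.

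Let $W_i$ be the image of $\beta_i$, and put $c_i=m-\dim W_i$. The image of $T_i^*\otimes\cL_i$ only moves $b_i$, in directions belonging to $E_0\otimes W_i$. Since $\dim P=8m$, comparing ranks in \eqref{surjective} gives $8m\leqslant7+\sum_i2(m-c_i)+4$. Hence
\begin{equation}\label{corank}
c_1+c_2+c_3+c_4\leqslant5.
\end{equation}

\smallskip
\noindent\textit{Step 2: a Lie algebra of vector fields.}
Let $I$ be the space of global functions $f$ on $X$ that vanish on $P$ and satisfy $df|_P\in H^0(\cK)$. The second condition says that the Hamiltonian vector field of $f|_Z$ preserves the ideal of $P$ in $Z$. So for $f,f'\in I$, the bracket $\{f|_Z,f'|_Z\}$ vanishes on $P$, and its Hamiltonian vector field also preserves that ideal. By \eqref{lifting}, the bracket lifts to an element of $I$. It follows that
$$\fa=\{\Theta(df):f\in I\}\subset H^0(T_P)$$
is a Lie subalgebra. Let $\fc_i\subset\fgl(W)$ be the preimage of its projection to the $i$-th copy of $\fpgl(W)$.

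By Lemma \ref{lem sections}(4) and (5), $\fc_i$ contains $\fs_i=\beta_i\circ S^2W^*$. Also $\Theta(J)\subset\fa$, since the $s_j$ are global functions vanishing on $P$. On the other hand $\fa\subset\Theta(H^0(\cK))$. By Lemma \ref{lem sections}, only the summands $T_i^*\otimes\cL_i$ and $J\otimes\cO$ contribute to the $i$-th copy of $\fpgl(W)$. So $\fc_i$ is spanned by $\fs_i$, the scalars, and at most four further elements:
\begin{equation}\label{codim five}
\dim\fc_i/\fs_i\leqslant5.
\end{equation}

\smallskip
\noindent\textit{Step 3: each $W_i$ is a hyperplane preserved by $\fc_i$.}
By \eqref{codim five} and Lemma \ref{lem linear}(1), $\beta_i$ is skew whenever its rank is at least $4$. Since $m$ is odd, no $\beta_i$ is invertible, so all $c_i\geqslant1$. Then \eqref{corank} gives $c_i\leqslant2$. Thus every $\beta_i$ has rank at least $5$ and is skew. Its rank is even, so $c_i=1$. Finally $\dim W_i=m-1\geqslant6$, so $\fc_i$ preserves $W_i$ by \eqref{codim five} and Lemma \ref{lem linear}(2).

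\smallskip
\noindent\textit{Step 4: the cross-ratio.}
At a general point of $C$, the image of $b_i$ in $E_0\otimes(W/W_i)$ defines a point of the line $\bP(E_0)$. The cross-ratio of these four points is $G_P$-invariant, so it is a nonconstant rational function $\phi$ on $P$.

This function does not depend on $q$, and it is unchanged when $b_i$ moves by an element of $E_0\otimes W_i$. So $d\phi$ vanishes on $\Theta(N_-^*)$. A vector field in $\Theta(J)\subset\fa$ varies $q$ and acts on each $b_i$ by an element of $\fc_i$. By Step 3, this only rescales the image of $b_i$ in $E_0\otimes(W/W_i)$. So $d\phi$ vanishes on $\Theta(J)$ as well. This contradicts \eqref{surjective}.
\end{proof}

\begin{Remark}\label{rmk range}
The representation \eqref{example rep} has no exotic summands if $m$ is even, and has the $k$ exotic summands $E_i\otimes E_0$ if $m$ is odd. So Theorem \ref{main thm} applies to $X_{k,m}$ when $m$ is even or $k=1$. In particular, for $m\geqslant6$ the conclusions of Theorem \ref{main thm} hold for $X_{4,m}$ if and only if $m$ is even. Our arguments do not decide the cases $k=2,3$ with $m$ odd.
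\end{Remark}

\end{document}
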